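\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\newtheorem*{mainresult}{Corollary \ref{maincoro}}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\aut}{\operatorname{Aut}}

\begin{document}

\title{Smallest posets with given abelian automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, for every finite abelian group $G$, the least number of points that a poset with automorphism group $G$ can have.
\end{abstract}

\maketitle

\section{Introduction}

Every finite group $G$ is the automorphism group of a graph, by a theorem of R. Frucht \cite{Fru}, and it is natural to ask how small the graph can be. L. Babai \cite{Bab1} showed in 1974 that $2|G|$ vertices suffice for all groups but three. The exact minimum was found for cyclic groups by R.L. Meriwether, and for all finite abelian groups by W. Arlinghaus in his 1985 memoir \cite{Arl}.

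For posets, realizability goes back to G. Birkhoff \cite{Bir} in 1946. Let $\beta(G)$ be the least number of points of a poset whose automorphism group is isomorphic to $G$. Birkhoff's bound for $\beta(G)$ was lowered by Frucht \cite{Fru50} and then by Babai \cite{Bab2}, who obtained $\beta(G)\le 3|G|$. Exact values are much more recent. J.A. Barmak and A.N. Barreto \cite{BB} computed $\beta(G)$ for cyclic groups, and so did, independently, G. Gyenizse, P. Hajnal and L. Z\'adori \cite{GHZ}. As reported in \cite{BB}, Barreto's thesis \cite{Barr} also covers the abelian $p$-groups with $p\ge 11$. In 2026 P. Das and S.M. Mawiong proved that $\beta(\Z_2\times \Z_4)=14$ \cite{DM1} and that $\beta(\Z_2\times\Z_{2^n})=2^{n+1}+2$ for $n\ge 3$ \cite{DM2}. The case of an arbitrary finite abelian group, which would be the counterpart of Arlinghaus' theorem, is recorded as open in \cite{BB} and in \cite{DM1}. We settle it here.

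\begin{mainresult}
Let $G=\Z_{q_1}\times\cdots\times\Z_{q_k}$, where the $q_j>1$ are prime powers, not necessarily different, and let $m_q$ be the number of indices $j$ with $q_j=q$. Then
$$\beta(G)=\sum_{j=1}^k b(q_j)q_j-\min\{m_3,m_4\},$$
where $b(2)=1$, $b(3)=b(4)=b(5)=b(7)=3$, and $b(q)=2$ for the remaining prime powers.
\end{mainresult}

For instance $\beta(\Z_3^r)=9r$, $\beta(\Z_4^r)=12r$ and $\beta(\Z_{12}^r)=20r$. We also prove that, when $m_4=0$, the action of $G$ on a smallest poset is unique up to automorphisms of $G$.

The upper bound follows at once from the cyclic case, so the problem lies in the lower bound. A non-cyclic group has no generator whose cycles could be counted, and its orbits need not be compatible with any decomposition into cyclic factors. We attach to each orbit a group of characters of $G$, and replace the decomposition by a suitably chosen family of characters, which need not be a basis. The idea of counting points by means of weights is taken from \cite{BB}. Lemmas \ref{twins} to \ref{four} below are versions for arbitrary abelian groups of the lemmas in \cite[Section 3]{BB}. Our use of characters is close in spirit to the classical computation of the minimal degree of an abelian permutation group \cite{Joh}, and the study of such a group through its pairs of orbits appears in \cite{GK}. The proof of the lower bound is self-contained and does not assume the cyclic case.

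Section \ref{sectionexamples} contains the upper bound. In Section \ref{sectionlemmas} we study the characters attached to the orbits. The weights are defined in Section \ref{sectionweights}, where the formula is proved, and Section \ref{sectionorbits} deals with the case of equality.

\section{Construction of the examples}\label{sectionexamples}

Posets and groups are finite throughout, and the empty poset is allowed. The height of a point is the largest length of a chain having that point as its maximum. The prime powers $q_1,\ldots,q_k$ above are the \textit{elementary divisors} of $G$. We keep the notation $m_q$ and $b(q)$ of the introduction. The following is the only result on posets that we take from the literature.

\begin{prop}[Barmak and Barreto {\cite[Section 2]{BB}}]\label{cyclic}
For each prime power $q>1$ there is a poset of $b(q)q$ points whose automorphism group is isomorphic to $\Z_q$. There is a poset of $20$ points whose automorphism group is isomorphic to $\Z_{12}$.
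\end{prop}

\begin{teo}\label{upper}
If $G$ is abelian with elementary divisors $q_1,\ldots,q_k$, then $\beta(G)\le \sum_j b(q_j)q_j-\min\{m_3,m_4\}$.
\end{teo}
\begin{proof}
Match $\min\{m_3,m_4\}$ factors $\Z_3$ with as many factors $\Z_4$. For each matched pair take the poset of $20=3b(3)+4b(4)-1$ points in Proposition \ref{cyclic}, and for each remaining factor $\Z_q$ take the poset of $b(q)q$ points. As in \cite{BB}, form the ordinal sum of these posets: list them in some order and put every point of each one below every point of the later ones. Points of different summands have different heights. Hence the automorphism group of the sum is the product of the automorphism groups of the summands, which is $G$.
\end{proof}

The next variant of the $20$-point poset will only be needed in Section \ref{sectionorbits}.

\begin{ej}\label{twelve}
There is a poset of $12$ points with automorphism group $\Z_4$ and orbits of sizes $4,4,2,2$. Take the four vertices and the six edges of the complete graph on $\Z_4$, together with the two complementary paths $3,0,2,1$ and $0,1,3,2$, all ordered by inclusion as subgraphs. An automorphism is determined by its effect on the four vertices, and it preserves or exchanges the two paths. A path has two symmetries, so there are at most four automorphisms. The translation $i\mapsto i+1$ exchanges the paths and provides four.
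\end{ej}

\section{Lemmas}\label{sectionlemmas}

Call an abelian subgroup $G\le\aut(P)$ \textit{saturated} if it contains every automorphism of $P$ that leaves each $G$-orbit invariant. If $\aut(P)$ is abelian, it is saturated. In this section and the next, $P$ is a poset and $G$ is a saturated subgroup of $\aut(P)$ with elementary divisors $q_1,\ldots,q_k$. By an orbit we mean a $G$-orbit.

Each orbit is an antichain, since its points have the same height. All comparabilities between two different orbits $O,O'$ go in the same direction. Indeed, if $u<v$ and $gv<u'$ with $u,u'\in O$, $v\in O'$ and $g\in G$, then $gu<u'$, which is impossible.

For an abelian group $C$ we write $\widehat C=\operatorname{Hom}(C,\Q/\Z)$ and $C[2]=\{x\in C: 2x=0\}$. Let $A=\widehat G$, so $A\simeq G$. All the points of an orbit $O$ have the same stabilizer $K_O$. Define
$$A_O=\{x\in A : x(K_O)=0\}.$$
We say that $O$ \textit{carries} $x$ if $x\in A_O$. By duality, $|A_O|=|O|$ and $A_O\cap A_{O'}$ is the annihilator of $K_OK_{O'}$. The subgroups $A_O$ generate $A$ because the action is faithful. After choosing a base point in each orbit, we identify $O$ with $G/K_O=\widehat{A_O}$. The base point becomes $0$, and $G$ acts on $O$ by translations. In particular, a point $u\in O$ has a restriction $u|_C\in\widehat C$ to each subgroup $C\le A_O$.

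\begin{obs}\label{criterion}
Let $O\ne O'$ be orbits and $C=A_O\cap A_{O'}$. Whether $u\in O$ and $v\in O'$ are comparable depends only on $v|_C-u|_C$. To see this, suppose that the pair $(gu,g'v)$ has the same difference. Then $g$ and $g'$ agree modulo $K_OK_{O'}$, so $g\kappa=g'\kappa'$ for some $\kappa\in K_O$ and $\kappa'\in K_{O'}$. This element of $G$ maps $(u,v)$ to $(gu,g'v)$. We denote by $S(O,O')\subseteq\widehat C$ the set of differences of comparable pairs.

Let $h$ be a permutation of $P$ that leaves each orbit invariant. It is an automorphism if it preserves comparability and incomparability between every two different orbits. For the pair $O,O'$ this is automatic when $h(u)|_C=u|_C$ for all $u\in O\cup O'$, and in particular when $C=0$. If $h$ is an automorphism, it belongs to $G$, so it cannot fix a point of an orbit and move another point of the same orbit. This is how we will reach contradictions.
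\end{obs}

\begin{lema}\label{twins}
If $|O|\ne 2$, then $A_O$ is generated by the subgroups $A_O\cap A_{O'}$ with $O'\ne O$.
\end{lema}
\begin{proof}
Suppose that they generate a proper subgroup $D$. Then $|O|\ge 3$ and there is a point $u\ne 0$ in $O$ with $u|_D=0$. By Remark \ref{criterion}, the transposition of $0$ and $u$ is an automorphism of $P$. It fixes a third point of $O$, a contradiction.
\end{proof}

We call a group \textit{small} if it is isomorphic to $\Z_3$, $\Z_4$, $\Z_5$, $\Z_7$ or $\Z_3^2$.

\begin{lema}\label{affine}
For every subset $S$ of a small group $C$ there are an automorphism $\lambda\ne 1$ of $C$ and an element $c\in C$ such that $\lambda(S)+c=S$.
\end{lema}
\begin{proof}
The groups of maps $s\mapsto\lambda(s)+c$, with $\lambda\in\aut(C)$, have orders $6,8,20,42,432$ respectively. The number of subsets of $C$ of size $|S|$ is at most $3,6,10,35,126$ respectively. So the stabilizer of $S$ is non-trivial, and has order greater than $3$ when $C=\Z_3^2$. Suppose it consists of translations. Then $S$ is empty, or $S=C$, or $C=\Z_4$ and $S+2=S$. In each case $S=-S$, a contradiction.
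\end{proof}

\begin{lema}\label{pair}
Let $O\ne O'$ be orbits such that $C=A_O\cap A_{O'}$ is small. Then there are no decompositions $A_O=C\oplus B$ and $A_{O'}=C\oplus B'$ such that every third orbit $O''$ satisfies
$$A_{O''}\cap A_O\subseteq C[2]\oplus B\qquad\text{and}\qquad A_{O''}\cap A_{O'}\subseteq B'.$$
\end{lema}
\begin{proof}
Given such decompositions, $O=\widehat C\times\widehat B$ and $O'=\widehat C\times\widehat{B'}$. Apply Lemma \ref{affine} to $S=S(O,O')\subseteq\widehat C$. Define $h(s,t)=(\lambda(s),t)$ on $O$ and $h(s',t')=(\lambda(s')+c,t')$ on $O'$, and let $h$ be the identity elsewhere. A difference $s'-s$ becomes $\lambda(s'-s)+c$, so the relations between $O$ and $O'$ are preserved. Either $C[2]=0$, or $C\simeq\Z_4$ and $\lambda=-1$. In both cases $h$ does not change the restriction of a point of $O$ to $C[2]\oplus B$. Nor does it change the restriction of a point of $O'$ to $B'$. By Remark \ref{criterion}, $h$ is an automorphism. It fixes $0\in O$ and is not the identity on $O$, a contradiction.
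\end{proof}

\begin{lema}\label{four}
Suppose that $x\in A$ has order $4$ and is carried by exactly two orbits $O,O'$, both of size $4$. Then $2x$ is carried by at least two further orbits.
\end{lema}
\begin{proof}
We have $A_O=A_{O'}=\langle x\rangle$, and we identify both orbits with $\Z_4$ by means of $x$. Restriction to $\langle 2x\rangle$ is reduction modulo $2$. By Remark \ref{criterion}, a point $z\notin O\cup O'$ is related in the same way to two points of $O$ of equal parity, and likewise for $O'$. Say that an orbit $O''\ne O,O'$ \textit{splits} $O$ if some point of $O''$, and hence each of them, is comparable with exactly one parity class of $O$. Splitting $O'$ is defined similarly. An orbit that splits $O$ or $O'$ carries $2x$.

We may assume that no point of $O'$ is below a point of $O$. Let $S=S(O,O')$. Unless $S$ consists of two consecutive residues, $S=c-S$ for an even $c$: take $c=2s$ if $S$ or its complement is $\{s\}$, and $c=0$ if $S+2=S$. Then the map given by $u\mapsto -u$ on $O$ and $v\mapsto c-v$ on $O'$ preserves parities. It extends by the identity to an automorphism, contrary to Remark \ref{criterion}. So, after changing a base point, $S=\{0,1\}$.

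If no orbit splits $O'$, then $u\mapsto -u$, $v\mapsto 1-v$ extends by the identity to an automorphism. If no orbit splits $O$, then $u\mapsto -1-u$, $v\mapsto -v$ does. Both are impossible, so it remains to show that a single orbit cannot split $O$ and $O'$. Suppose that $z$ is comparable with exactly one parity class $E\subseteq O$ and exactly one parity class $E'\subseteq O'$. Every point of $O'$ is above a point of $E$, so $z$ is not below the points of $E$. Every point of $O$ is below a point of $E'$, so $z$ is not above the points of $E'$. Thus $z$ lies above $E$ and below $E'$. Then a point of $O'$ is above two points of $O$ of equal parity, which contradicts $S=\{0,1\}$.
\end{proof}

A non-zero element of $A$ is \textit{admissible} if it has prime power order and is carried by two different orbits or by an orbit of size $2$. By Lemma \ref{twins}, the admissible elements generate $A$. A generating set need not contain a basis, as two generators of order $8$ of $\Z_8\times\Z_2$ show. The following substitute will be enough. For a prime $p$ and $r\ge 1$, let $V_{p,r}=p^{r-1}A/p^rA$. This is a vector space over $\Z_p$, and its dimension is the number of indices $j$ with $p^r\mid q_j$.

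\begin{defi}
A \textit{frame} is a family $x_1,\ldots,x_k$ of admissible elements, where the order of $x_j$ is a power of the prime dividing $q_j$, such that for all $p$ and $r\ge1$ the classes of the elements $p^{r-1}x_j$ with $p^r\mid q_j$ form a basis of $V_{p,r}$.
\end{defi}

\begin{lema}\label{frame}
Frames exist. Let $x_1,\ldots,x_k$ be a frame and $H\le A$. Let $J_1,J_2$ be disjoint sets of indices such that $x_j\in H$ for $j\in J_1$, while $q_j=4$ and $2x_j\in H$ for $j\in J_2$. Then $2^{|J_2|}\prod_{j\in J_1}q_j$ divides $|H|$.
\end{lema}
\begin{proof}
Fix a prime $p$. We choose the $x_j$ with $q_j=p^r$ by descending induction on $r$. Suppose that the elements $p^rx_j$ with $p^{r+1}\mid q_j$ give a basis of $V_{p,r+1}$. Multiplication by $p$ induces a linear map $V_{p,r}\to V_{p,r+1}$, so the corresponding elements $p^{r-1}x_j$ are independent in $V_{p,r}$. This space is spanned by the classes of the $p^{r-1}x$ with $x$ admissible of $p$-power order. Hence we can complete a basis with $m_{p^r}$ elements of that form.

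For the second assertion let $H_r=H\cap p^rA$. The quotient $H_{r-1}/H_r$ embeds in $V_{p,r}$. Its image contains the classes of the $p^{r-1}x_j$ with $j\in J_1$ and $p^r\mid q_j$, and, if $p^r=4$, also those of the $2x_j$ with $j\in J_2$. These classes are independent. Multiplying the orders of the quotients over all $r$, we see that the $p$-part of $2^{|J_2|}\prod_{j\in J_1}q_j$ divides $|H|$.
\end{proof}

In particular, a frame generates $A$ and the order of $x_j$ is a multiple of $q_j$. If an orbit $O$ carries $x_j$, then $q_j$ divides $|O|$, and if $|O|=q_j$, then $A_O=\langle x_j\rangle$.

\begin{lema}\label{twoorbits}
Let $x=x_j$ be a member of a frame with $q=q_j\in\{3,4,5,7\}$. Suppose that $x$ is carried by exactly two orbits $O,O'$ and that $|O'|=q$.
\begin{enumerate}
\item[(i)] If $q$ is odd, then $q^2$ divides $|O|$.
\item[(ii)] If $q=4$ and $|O|\in\{8,12\}$, then a third orbit carries $2x$.
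\end{enumerate}
\end{lema}
\begin{proof}
Here $A_O\cap A_{O'}=A_{O'}=\langle x\rangle$ has order $q$. If (i) fails, $A_O=\langle x\rangle\oplus B$ with $|B|$ prime to $q$. A third orbit $O''$ does not carry $x$, so $A_{O''}\cap A_O\subseteq B$ and $A_{O''}\cap A_{O'}=0$. This contradicts Lemma \ref{pair}.

In (ii), $A_O$ is not cyclic of order $8$, because $x$ has order $4$ and $x\notin 2A$. Thus $A_O=\langle x\rangle\oplus B$ with $|B|\in\{2,3\}$. Suppose that no third orbit $O''$ carries $2x$. Then $A_{O''}\cap A_{O'}=0$. Since $6(\pm x+y)=2x$ for all $y\in B$, we also have $A_{O''}\cap A_O\subseteq\langle 2x\rangle\oplus B$. Again this contradicts Lemma \ref{pair}.
\end{proof}

\section{Weights and the lower bound}\label{sectionweights}

Call an element of order $3$ of $A$ \textit{thin} if it is carried by exactly two orbits, one of size $3$ and one of size $9$. From now on we fix a frame $x_1,\ldots,x_k$ for which the number of indices $j$ with $q_j=3$ and $x_j$ thin is as small as possible.

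Each index $j$ will give a \textit{weight} $w_j(O)\ge 0$ to each orbit $O$. In the rules below $x=x_j$ and $q=q_j$, and all the weights that are not mentioned are zero.

\medskip
\noindent\textbf{Rule 1}. Let $q=2$. If an orbit of size $2$ carries $x$, one such orbit receives weight $2$. Otherwise we choose two orbits carrying $x$, and each receives weight $1$.

\medskip
\noindent\textbf{Rule 2}. Let $q\ne 2$, and suppose that at least $b(q)$ orbits carry $x$. We choose $b(q)$ of them, and each receives weight $q$.

\medskip
Since $x$ is admissible, in the remaining cases $q\in\{3,4,5,7\}$ and $x$ is carried by exactly two orbits $O,O'$, say with $|O|\ge|O'|$.

\medskip
\noindent\textbf{Rule 3}. If $|O'|>q$, then $w_j(O)=w_j(O')=3q/2$.

\medskip
\noindent\textbf{Rule 4}. If $|O'|=q$ and $|O|\ge q^2$, then $w_j(O)=2q$ and $w_j(O')=q$.

\medskip
\noindent\textbf{Rule 5}. If $q=|O'|=4$ and $|O|\in\{8,12\}$, then $w_j(O)=6$ and $w_j(O')=4$. One further orbit carrying $2x$ receives weight $2$.

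\medskip
\noindent\textbf{Rule 6}. If $q=|O'|=|O|=4$, then $w_j(O)=w_j(O')=4$. Two further orbits carrying $2x$ receive weight $2$ each.

\medskip
By Lemma \ref{twoorbits}(i) the rules cover all cases. The further orbits in Rules 5 and 6 exist by Lemmas \ref{twoorbits}(ii) and \ref{four}. In every case
\begin{equation}\label{total}
\sum_O w_j(O)=b(q_j)q_j.
\end{equation}
Let $J(O)=\{j: w_j(O)>0\}$ and $w(O)=\sum_j w_j(O)$. For $j\in J(O)$ put $d_j(O)=2$ if $O$ is one of the further orbits in Rules 5 and 6, and $d_j(O)=q_j$ otherwise. The following properties hold, where $j\in J(O)$ and $d=d_j(O)$.
\begin{enumerate}
\item[(a)] The product of the $d_i(O)$, $i\in J(O)$, divides $|O|$.
\item[(b)] If $|O|=d$, then $w_j(O)=d$.
\item[(c)] If $d=2$, then $w_j(O)\in\{1,2\}$. If moreover $w_j(O)=2$ and $|O|>2$, then $q_j=4$.
\item[(d)] If $d\ge 3$, then $w_j(O)\in\{d,3d/2,2d\}$. The value $2d$ requires $|O|\ge d^2$, and for odd $d$ it requires $d^2\mid |O|$.
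\end{enumerate}
Property (a) is Lemma \ref{frame}. The others are read from the rules and Lemma \ref{twoorbits}(i).

We want to compare $w(O)$ with $|O|$. Two kinds of orbits must be treated separately. In both, $J(O)=\{i,j\}$ has two elements.

\medskip
\noindent\textbf{Exception 6}. $|O|=6$, $q_i=3$, $q_j=4$, $w_i(O)=9/2$ and $w_j(O)=2$.

\medskip
\noindent\textbf{Exception 9}. $|O|=9$, $q_i=q_j=3$ and $w_i(O)=6$.

\begin{lema}\label{capacity}
If $O$ is not exceptional, then $w(O)\le|O|$. If in addition $m_4=0$ and $w(O)=|O|$, then either $J(O)=\{j\}$ and $|O|=q_j$, or else $J(O)=\{i,j\}$, $|O|=9$, $q_i=q_j=3$ and $w_i(O)=w_j(O)=9/2$.
\end{lema}
\begin{proof}
Write $n=|O|$ and $w=w(O)$, and list the numbers $d_j(O)$, $j\in J(O)$, as $e_1\le\cdots\le e_t$. They are prime powers and their product divides $n$. If $t=0$, then $w=0<n$.

Let $t=1$. If $n=e_1$, then $w=n$ by (b). Otherwise $n\ge 2e_1$, and $w<n$ by (c) and (d).

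Let $t\ge 3$. Put $f(2)=2$ and $f(e)=2e$ for $e\ge3$, so $w\le f(e_1)+\cdots+f(e_t)$. The sum of the first three terms is less than $e_1e_2e_3$. Indeed, it is $4+f(e_3)<4e_3$ if $e_1=e_2=2$, it is at most $2+4e_3<6e_3$ if $e_1=2<e_2$, and it is at most $6e_3<9e_3$ if $e_1\ge 3$. Each further number $e$ adds at most $2e$ to the sum and at least $8(e-1)\ge 2e$ to the product. Thus $w<n$.

Let $t=2$ and $e_1=2$. If $e_2=2$, then $w\le 4\le n$, and by (c) equality requires $m_4>0$. Suppose $e_2\ge 3$. If $n\ge 4e_2$, then $w\le 2+2e_2<n$. Otherwise $n=2e_2<e_2^2$, so $w\le 2+3e_2/2$ by (d). This is less than $n$ if $e_2\ge5$. It equals $n$ if $e_2=4$, in which case $m_4>0$. If $e_2=3$, one weight is $1$ or $2$ and the other is $3$ or $9/2$. Then $w<6$ unless we are in Exception 6.

Finally let $t=2$ and $e_1\ge 3$, so $w\le 2(e_1+e_2)$. If $n\ge 2e_1e_2$, then $w\le 4e_2<n$. Suppose $n=e_1e_2$. Then $n-w\ge(e_1-2)(e_2-2)-4$, which is positive unless $(e_1,e_2)$ is $(3,3)$, $(3,4)$, $(3,5)$ or $(4,4)$. For $(4,4)$ we get $w\le n$, and $m_4>0$. For $(3,4)$ and $(3,5)$, property (d) gives $w\le\frac32(e_1+e_2)<n$. For $(3,3)$, since we are not in Exception 9, both weights are at most $9/2$.
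\end{proof}

The next lemma is the one that uses the choice of the frame.

\begin{lema}\label{nine}
If $O$ is in Exception 9, then $w(O)\le 21/2$. Moreover, to each such $O$ one can assign an orbit $O^*$ with $|O^*|=3$ and $w(O^*)=0$, so that the assignment is injective.
\end{lema}
\begin{proof}
The weight $w_i(O)=6$ comes from Rule 4, so $x_i$ is thin. Let $O'$ be the orbit of size $3$ that carries it. Since $x_i$ and $x_j$ are independent modulo $3A$, we have $A_O=\langle x_i\rangle\oplus\langle x_j\rangle\simeq\Z_3^2$. Let $Z$ be the set of elements of the form $\pm x_i\pm x_j$ that are carried by some orbit different from $O$.

If $Z$ is empty, every orbit $O''\ne O,O'$ satisfies $A_{O''}\cap A_O\subseteq\langle x_j\rangle$ and $A_{O''}\cap A_{O'}=0$, contrary to Lemma \ref{pair}. So $Z$ is not empty. Each $z\in Z$ is admissible, and replacing $x_i$ by $z$ gives another frame, because only the basis of $V_{3,1}$ is affected. By the choice of the frame, $z$ is thin.

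Choose $z\in Z$ and let $O^*$ be the orbit of size $3$ that carries it. If $l\in J(O^*)$, then $q_l=3$ by (a), and $x_l=\pm z$. This contradicts the independence of $x_i,x_j,x_l$ modulo $3A$. Hence $w(O^*)=0$. The assignment is injective because $O$ is the only orbit besides $O^*$ that carries the generators of $A_{O^*}$.

It remains to show that $w_j(O)\ne 6$. If $w_j(O)=6$, then $x_j$ is thin too, and so every non-zero element of $A_O$ that is carried by another orbit is thin. Thus each orbit $R\ne O$ with $A_R\cap A_O\ne 0$ has size $3$, and $A_R\cap A_{O''}=0$ for all $O''\ne O,R$. By Lemma \ref{affine} there is $c_R$ with $c_R-S(O,R)=S(O,R)$. Define $h(u)=-u$ on $O$ and $h(v)=c_R-v$ on each of these orbits $R$, and let $h$ be the identity elsewhere. By Remark \ref{criterion}, $h$ is an automorphism. It fixes exactly one point of $O$, a contradiction.
\end{proof}

\begin{teo}\label{main}
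Let $P$ be a poset and let $G\le\aut(P)$ be a saturated abelian subgroup with elementary divisors $q_1,\ldots,q_k$. Then
$$|P|\ge\sum_{j=1}^k b(q_j)q_j-\min\{m_3,m_4\}.$$
\end{teo}
\begin{proof}
Let $n_6$ and $n_9$ be the numbers of orbits in Exceptions 6 and 9. An orbit in Exception 6 has $|O|-w(O)=-1/2$. For an orbit in Exception 9, Lemma \ref{nine} gives $|O|+|O^*|-w(O)-w(O^*)\ge 3/2$. Every other orbit has $|O|-w(O)\ge 0$ by Lemma \ref{capacity}. Adding these and using \eqref{total}, we obtain
\begin{equation}\label{count}
|P|-\sum_{j=1}^k b(q_j)q_j=\sum_O\bigl(|O|-w(O)\bigr)\ge-\frac{n_6}{2}+\frac{3n_9}{2}.
\end{equation}
An index $i$ with $q_i=3$ gives weight $9/2$ to at most two orbits, so $n_6\le 2m_3$. An index $j$ with $q_j=4$ gives weight $2$ to at most two orbits, so $n_6\le 2m_4$.
\end{proof}

\begin{coro}\label{maincoro}
For every finite abelian group $G$ with elementary divisors $q_1,\ldots,q_k$,
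$$\beta(G)=\sum_{j=1}^k b(q_j)q_j-\min\{m_3,m_4\}.$$
\end{coro}
\begin{proof}
Apply Theorem \ref{main} with $G=\aut(P)$, and use Theorem \ref{upper}.
\end{proof}

\begin{obs}
Colouring the points does not lead to smaller examples, since the group of colour-preserving automorphisms of a poset is saturated whenever it is abelian. Neither does passing from posets to preorders or, equivalently, to arbitrary finite topological spaces. Indeed, let $X$ be a preorder with abelian automorphism group $G$. The transposition of two equivalent points lies in $G$, so each equivalence class with more than one point is an orbit of size $2$. Making the two points of each such class incomparable gives a poset in which $G$ is saturated. Hence $|X|\ge\beta(G)$.
\end{obs}

\section{The orbits of a smallest poset}\label{sectionorbits}

We call an action of an abelian group $G$ \textit{standard} if there is a decomposition $G=G_1\times\cdots\times G_k$, with $G_j\simeq\Z_{q_j}$, for which the set acted on is the disjoint union, over all $j$, of $b(q_j)$ copies of $G_j$. Here $G$ acts on $G_j$ by translations through the $j$-th projection.

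\begin{teo}
Let $G$ be a finite abelian group. The following are equivalent.
\begin{enumerate}
\item[(i)] The action of $G$ on every poset $P$ with $\aut(P)=G$ and $|P|=\beta(G)$ is standard.
\item[(ii)] The number $4$ is not an elementary divisor of $G$.
\end{enumerate}
\end{teo}
\begin{proof}
Suppose $m_4>0$. If $m_3>0$, a standard action has more than $\beta(G)$ points. If $m_3=0$, use Example \ref{twelve} for one factor $\Z_4$ in the proof of Theorem \ref{upper}. The resulting poset has $\beta(G)$ points and at least $m_2+2$ orbits of size $2$, while a standard action has $m_2$. So (i) fails.

Suppose now that $m_4=0$, $\aut(P)=G$ and $|P|=\beta(G)$. Then $n_6=0$ and the left side of \eqref{count} is zero. It follows that $n_9=0$ and that $w(O)=|O|$ for every orbit. By Lemma \ref{capacity} there are two types of orbits. For the first, $J(O)=\{j\}$ and $A_O=\langle x_j\rangle$ has order $q_j$. For the second, $J(O)=\{i,j\}$, both weights are $9/2$, and $A_O=\langle x_i\rangle\oplus\langle x_j\rangle\simeq\Z_3^2$, as $x_i$ and $x_j$ are independent modulo $3A$. Every index lies in some $J(O)$, so each $x_j$ has order $q_j$. Since the frame generates $A$, we get $A=\bigoplus_j\langle x_j\rangle$, and $A_O=\bigoplus_{j\in J(O)}\langle x_j\rangle$ for every orbit.

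Suppose that $O$ is of the second type, with $J(O)=\{i,j\}$. Its weights come from Rule 3, so each of $x_i,x_j$ is carried by exactly one other orbit. Let $O'$ be the other orbit that carries $x_i$, and let $I=J(O)\cap J(O')$. Then $C=A_O\cap A_{O'}=\bigoplus_{l\in I}\langle x_l\rangle$ is isomorphic to $\Z_3$ or $\Z_3^2$, and $J(O'')$ is disjoint from $I$ for every third orbit $O''$. The subgroups
$$B=\bigoplus_{l\in J(O)\smallsetminus I}\langle x_l\rangle\qquad\text{and}\qquad B'=\bigoplus_{l\in J(O')\smallsetminus I}\langle x_l\rangle$$
give decompositions that contradict Lemma \ref{pair}.

Therefore all orbits are of the first type. By \eqref{total}, exactly $b(q_j)$ of them have $A_O=\langle x_j\rangle$. The action is then standard with respect to the decomposition of $G$ dual to $A=\bigoplus_j\langle x_j\rangle$.
\end{proof}

\end{document}
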